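\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Sharp Bounds on Guessing Moments\\ via R\'enyi Entropy and Varentropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper sharpens the lower and upper bounds on the optimal guessing moment of order $\rho>0$, with or without side information. The ratio of this moment to Arikan's upper bound is expressed through a differential R\'enyi entropy, and its best lower bound in terms of the varentropy of a tilted distribution is found. For memoryless sources of blocklength $n$, the new bound has the correct order $n^{-\rho/2}$. The bounds of Arikan, of Sason and Verd\'u, and of B\'eguinot and Rioul are shown to give only $O(n^{-\rho})$, even after optimization over the R\'enyi order. The exact asymptotic constant is also obtained. In the opposite direction, the best upper bound in terms of the R\'enyi entropy is determined for every positive order, every moment and every alphabet size. This completes the locus of attainable pairs of entropy and guessing moment. As an application, the cumulant generating function of the codeword lengths of optimal lossless codes without prefix constraints is determined up to a bounded term.
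\end{abstract}

\section{Introduction}

\subsection{Prior work}

An observer who knows $Y$ tests the $M$ possible values of $X$ one at a time, in decreasing order of conditional probability. Let $G$ be the number of tests needed to find $X$. Following Massey \cite{Massey}, Arikan \cite{Arikan} proved that for $\rho>0$
\begin{align}\label{arikan}
(1+\log M)^{-\rho}\,K_\rho\le \E[G^\rho]\le K_\rho,\qquad K_\rho=\exp\bigl(\rho H_{\frac1{1+\rho}}(X|Y)\bigr),
\end{align}
where $H_\alpha(X|Y)$ is the Arimoto-R\'enyi conditional entropy.

Sason and Verd\'u \cite[Theorems 1, 2 and 7]{SV} improved the lower bound by optimizing over a family of R\'enyi orders, negative ones included. Rioul \cite{Rioul} obtained bounds that do not depend on $M$. B\'eguinot and Rioul \cite{BR} then found the least value of $\E[G^\rho]$ for given $M$ and $H_\alpha(X|Y)$, for every $\alpha>0$. Further progress on the lower bound therefore needs more than one entropy value. For strings of length $n$, the two sides of \eqref{arikan} differ by a factor of order $n^\rho$, a gap that persists in recent applications to key enumeration and decoding \cite{Kotukh,Tavakoli}. For memoryless sources, Malone and Sullivan \cite{MS} outlined a direct calculation of guesswork asymptotics, and Beirami \emph{et al.} \cite{Beirami} approximated the distribution of $G$ by means of tilted distributions and their varentropies.

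The upper bound in \eqref{arikan} was refined by Bozta\c{s} \cite{Boztas} and in \cite[Theorems 4--6 and 8]{SV}. The best upper bound in terms of $H_\alpha(X|Y)$ is known in special cases: $\alpha=\rho=1$ (McEliece and Yu \cite{MY}), $\alpha=\frac12$ with $\rho=1$ \cite{Boztas}, $\alpha=\infty$ \cite[Theorem 9]{SV}, and $M=2$ \cite[Example 1]{BR}. For $\rho=1$, it is also known within the class of conditionally equiprobable distributions \cite[Theorem 4]{BR}.

Guessing moments govern the cumulant generating function of the codeword lengths of optimal lossless codes without prefix constraints. Courtade and Verd\'u \cite{CV} bounded this function by R\'enyi entropies, and their bounds were tightened in \cite[Theorems 14 and 16]{SV}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces the information measures. Section~\ref{sec:key} gives two exact representations of guessing moments.

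Section~\ref{sec:lower} uses the first representation to find the best lower bound on $\E[G^\rho]/K_\rho$ in terms of a varentropy (Theorem~\ref{th:lower}) and the exact asymptotics for memoryless sources (Theorem~\ref{th:asym}). It also shows that the earlier lower bounds lose a factor of order at least $n^{\rho/2}$ (Proposition~\ref{prop:loss}).

Sections~\ref{sec:upper} and~\ref{sec:noSI} use the second representation to find the best upper bounds with and without side information (Theorems~\ref{th:upper} and~\ref{th:noSI}). Without side information the answer is a minimum of finitely many explicit terms, of which four suffice when $\rho\ge1$.

Section~\ref{sec:coding} treats lossless compression. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $x^+=\max\{x,0\}$, and $\nabla D(i)=D(i)-D(i-1)$. The random variable $X$ takes values in $\{1,\dots,M\}$ with $M\ge2$, and $Y$ takes finitely many values, each with positive probability. The absence of side information corresponds to a constant $Y$.

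\begin{definition}\cite{Arimoto}
With $\|p\|_\alpha=(\sum_i p_i^\alpha)^{1/\alpha}$, the Arimoto-R\'enyi conditional entropy of order $\alpha\in(0,1)\cup(1,\infty)$ is
\begin{align}
H_\alpha(X|Y)=\frac{\alpha}{1-\alpha}\log\E\bigl[\|P_{X|Y}(\cdot|Y)\|_\alpha\bigr].
\end{align}
The orders $1$ and $\infty$ are defined by continuity. For $t\ge0$, let $K_t=\exp\bigl(tH_{1/(1+t)}(X|Y)\bigr)$.
\end{definition}

\begin{definition}
Let $p_1(y)\ge\dots\ge p_M(y)$ be the ordered masses of $P_{X|Y}(\cdot|y)$. The optimal number of guesses $G$ satisfies $\Prob[G=i|Y=y]=p_i(y)$. The equiprobable distribution on $\{1,\dots,k\}$ is denoted by $\mathsf u_k$, and its guessing moment by
\begin{align}
a_k=\frac1k\sum_{i=1}^k i^\rho .
\end{align}
\end{definition}

\begin{definition}\label{def:tilt}
For $\rho>0$, let $Z_y=\sum_xP_{X|Y}^{1/(1+\rho)}(x|y)$, so that $K_\rho=\sum_yP_Y(y)Z_y^{1+\rho}$. The tilted distributions are
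\begin{align}
\tilde P(x|y)=\frac{P_{X|Y}^{1/(1+\rho)}(x|y)}{Z_y},\qquad \tilde P_Y(y)=\frac{P_Y(y)Z_y^{1+\rho}}{K_\rho}.
\end{align}
Let $S_y=-\log\tilde P(\tilde X|y)$ with $\tilde X\sim\tilde P(\cdot|y)$. The \emph{tilted varentropy} is
\begin{align}
V=\sum_y\tilde P_Y(y)\operatorname{Var}(S_y).
\end{align}
\end{definition}

Tilting commutes with products, so $V$, like $H_\alpha(X|Y)$, is additive over independent pairs.

The binary R\'enyi divergence is $d_\alpha(p\|q)=\frac1{\alpha-1}\log\bigl(p^\alpha q^{1-\alpha}+(1-p)^\alpha(1-q)^{1-\alpha}\bigr)$, extended by continuity to $\alpha=1$. It is jointly quasi-convex in $(p,q)$ \cite[Theorem 13]{vEH}, and it is non-decreasing in $p\in[q,1]$.

\begin{lemma}\label{lem:J}
For real $s$, $x>1$ and $z\in(0,1)$, let
\begin{align}
J_s(x)=\int_{x-1}^xt^{s-1}\dd t,\qquad \mu_s(z)=\frac{\int_z^1u^{s-2}\dd u}{\int_z^1u^{s-1}\dd u}.
\end{align}
Then $xJ_s'(x)/J_s(x)=(s-1)\mu_s(1-1/x)$. The function $\mu_s$ is decreasing and exceeds $1$. If $s>1$, then $\mu_s<\frac s{s-1}$.
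\end{lemma}
\begin{IEEEproof}
Write $J_s'(x)=(s-1)\int_{x-1}^xt^{s-2}\dd t$ and substitute $t=xu$. The other claims hold because $\mu_s(z)$ is a weighted mean of $1/u$ over $[z,1]$, and $\mu_s(0+)=\frac s{s-1}$ for $s>1$.
\end{IEEEproof}

\section{Sharp Bounds on Guessing Moments}

\subsection{Key results}\label{sec:key}

Let $U$ be uniform on $(0,1)$ and let $T$ be exponential with mean $1$, both independent of everything else. Smoothing an integer variable by $U$ is a device of Massey, developed in \cite{Rioul}. It changes large moments very little: for every $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$ and $\rho$, such that
\begin{align}\label{dither}
(G-U)^\rho\le G^\rho\le(1+\epsilon)(G-U)^\rho+C_\epsilon .
\end{align}

\begin{theorem}\label{th:id}
Let $\rho>0$, and let $f_y\le 1$ be the density of $S_y+T$. Then
\begin{align}\label{identity}
\E[(G-U)^\rho]=K_\rho\sum_y\tilde P_Y(y)\int f_y^{1+\rho}(w)\dd w .
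\end{align}
\end{theorem}
\begin{IEEEproof}
Fix $y$, and let $q_i=p_i(y)^{1/(1+\rho)}/Z_y$. An atom $q_i>0$ contributes $q_ie^{-(w+\log q_i)}=e^{-w}$ to $f_y(w)$ for $w\ge-\log q_i$. Hence $f_y(w)=e^{-w}N(w)$, where $N(w)=|\{i:q_i\ge e^{-w}\}|$. Since the $q_i$ are ordered,
\[
N^{1+\rho}(w)=\sum_i\bigl(i^{1+\rho}-(i-1)^{1+\rho}\bigr)1\{q_i\ge e^{-w}\}.
\]
Integration against $e^{-(1+\rho)w}$ gives
\[
\int f_y^{1+\rho}=\sum_iq_i^{1+\rho}\,\frac{i^{1+\rho}-(i-1)^{1+\rho}}{1+\rho}=Z_y^{-(1+\rho)}\sum_ip_i(y)\,\E[(i-U)^\rho].
\]
Multiply by $P_Y(y)Z_y^{1+\rho}=K_\rho\tilde P_Y(y)$ and sum over $y$.
\end{IEEEproof}

\begin{remark}
Without side information, \eqref{identity} reads
\[
\tfrac1\rho\log\E[(G-U)^\rho]=H_{\frac1{1+\rho}}(X)-h_{1+\rho}(S+T),
\]
where $h_{1+\rho}$ is the differential R\'enyi entropy. Jensen's inequality gives $\int f_y^{1+\rho}\le\frac1{1+\rho}$, which recovers \cite[Lemma 2]{Boztas}, the starting point of the upper bounds in \cite{SV}.
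\end{remark}

The second representation rests on the classical fact that a non-increasing distribution is a mixture of the $\mathsf u_k$. Such mixtures are also extremal in the information diagrams of \cite{HT}. For $\alpha\in(0,\infty]$, put
\begin{align}\label{phi}
s=\frac1\alpha-1,\qquad\varphi_\alpha(t)=\frac{t^s-1}{s}\quad(\varphi_1(t)=\log t).
\end{align}

\begin{theorem}\label{th:mix}
For every $(X,Y)$ there is a random variable $L\in\{1,\dots,M\}$ such that, for every function $c$ and every $\alpha\in(0,\infty]$,
\begin{align}\label{mix}
\E[c(G)]=\E\Bigl[\frac1L\sum_{i=1}^Lc(i)\Bigr],\qquad \E[\varphi_\alpha(L)]\le\varphi_\alpha\bigl(e^{H_\alpha(X|Y)}\bigr).
\end{align}
Every distribution of $L$ occurs with equality for all $\alpha$. Consequently, the maximum of $\E[G^\rho]$ under any constraints $H_{\alpha_i}(X|Y)\le h_i$ equals the maximum of $\E[a_L]$ under the linear constraints $\E[\varphi_{\alpha_i}(L)]\le\varphi_{\alpha_i}(e^{h_i})$.
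\end{theorem}
\begin{IEEEproof}
Let $\Prob[L=k|Y=y]=k\bigl(p_k(y)-p_{k+1}(y)\bigr)$, with $p_{M+1}=0$. Then $(p_i(y))_i=\sum_k\Prob[L=k|Y=y]\,\mathsf u_k$, which gives the identity. The functional $p\mapsto(\|p\|_\alpha-1)/s$ is concave for $\alpha\ne1$, as is the Shannon entropy, and its value at $\mathsf u_k$ is $\varphi_\alpha(k)$. Jensen's inequality, averaged over $y$, gives the inequality. Equality holds if $Y=L$ and $X\sim\mathsf u_L$ given $L$.
\end{IEEEproof}

\subsection{Lower bounds}\label{sec:lower}

For $b>-1$, define $R_b>1$ and a function $\xi_b$ by
\begin{align}
R_b^2=b^2+\frac{2(1+\rho)(1+b)}\rho,\qquad
\xi_b(w)=\begin{cases}\bigl((R_b^2-w^2)^+\bigr)^{1/\rho},&w\le b,\\ (R_b^2-b^2)^{1/\rho}e^{b-w},&w>b.\end{cases}
\end{align}
For $v\ge0$, let
\begin{align}\label{Psi}
\Psi_\rho(v)=\sup_{b>-1}\frac{\bigl((R_b^2-1-v)^+\bigr)^{1+\rho}}{\bigl(\int\xi_b^{1+\rho}\bigr)^\rho}.
\end{align}

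\begin{theorem}\label{th:lower}
Let $\rho>0$.
\begin{enumerate}[a)]
\item For every $(X,Y)$,
\begin{align}\label{lower}
\E[G^\rho]>\E[(G-U)^\rho]\ge\Psi_\rho(V)\,K_\rho .
\end{align}
\item The function $\Psi_\rho$ is the best possible. For every $v>0$, the infimum of $\E[G^\rho]/K_\rho$ over all finite alphabets and all distributions with $V\le v$ equals $\Psi_\rho(v)$, even without side information.
\item $\Psi_\rho(v)\ge c_\rho(1+v)^{-\rho/2}$, and $v^{\rho/2}\Psi_\rho(v)\to c_\rho$ as $v\to\infty$. Here, with $\mathrm B$ the beta function,
\begin{align}
c_\rho=\Bigl(\frac{2+2\rho}{2+3\rho}\Bigr)^{1+\rho}\Bigl(\frac\rho{2+3\rho}\Bigr)^{\rho/2}\,\mathrm B\bigl(\tfrac12,2+\tfrac1\rho\bigr)^{-\rho}.
\end{align}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
We prove a) here, and b) and c) in Appendix~\ref{app:sharp}. Fix $b$, and let
\[
r(w)=\xi_b^\rho(w)-(R_b^2-w^2),\qquad\bar r(t)=\E[r(t+T)]=e^t\int_t^\infty r(w)e^{-w}\dd w .
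\]
We claim that $\bar r\ge0$, with equality on $[-R_b,b]$. By the choice of $R_b$,
\[
\bar r(b)=\frac{R_b^2-b^2}{1+\rho}-(R_b^2-b^2-2b-2)=0.
\]
Since $r\ge0$ on $(-\infty,-R_b]$ and $r=0$ on $[-R_b,b]$, the claim holds for $t\le b$. On $[b,\infty)$, the function $r$ is convex and $r(b)=0$, so $r$ is first non-positive and then non-negative. Hence $\int_t^\infty r(w)e^{-w}\dd w$ rises from $0$ and then falls to $0$. This proves the claim.

Now let $S$ be independent of $T$ with variance $v$, and let $f$ be the density of $S+T$. A translation does not change $\int f^{1+\rho}$, so assume that $\E[S+T]=0$. By H\"older's inequality,
\begin{align}\label{holder}
\Bigl(\int f^{1+\rho}\Bigr)^{\frac1{1+\rho}}\Bigl(\int\xi_b^{1+\rho}\Bigr)^{\frac\rho{1+\rho}}\ge\int f\,\xi_b^\rho=R_b^2-1-v+\E[\bar r(S)]\ge R_b^2-1-v .
\end{align}
Thus $\int f^{1+\rho}\ge\Psi_\rho(v)$. In particular, $\Psi_\rho$ is finite. It is convex and non-increasing, being a supremum of such functions. Theorem~\ref{th:id} and Jensen's inequality now give \eqref{lower}.
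\end{IEEEproof}

\begin{remark}
For $\rho=1$, we have $R_b=b+2$, and the integrals in Appendix~\ref{app:sharp} give the parametric form
\[
1+v=\frac{R^5+5R^2-6}{5(R^3-1)},\qquad\Psi_1(v)=\frac{3(2R^5-5R^2+3)}{10(R^3-1)^2},\qquad R>1.
\]
Items a) and c) yield
\begin{align}
\E[G]\ge\frac12+\frac{3\,e^{H_{1/2}(X|Y)}}{5\sqrt{5(1+V)}}.
\end{align}
The constant $c_\rho$ comes from the known maximizer of the differential R\'enyi entropy under a variance constraint \cite{CHV}. The exponential tail of $\xi_b$ accounts for the presence of the summand $T$.
\end{remark}

The bound \eqref{lower} does not involve $M$, and for very small alphabets it can be weaker than the bound in \cite{BR}. The next two results show that for long memoryless strings it has the correct order, and that the earlier bounds do not.

Let $\delta$ be the largest positive number such that, for every $y$, all differences between values of $S_y$ lie in $\delta\mathbb Z$. If there is no such number, let $\delta=0$. Put
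\[
\kappa_\rho(\delta)=\frac{\delta^\rho\,(1-e^{-(1+\rho)\delta})}{(1+\rho)(1-e^{-\delta})^{1+\rho}},\qquad\kappa_\rho(0)=1 .
\]

\begin{theorem}\label{th:asym}
Let $(X_i,Y_i)$ be i.i.d.\ copies of $(X,Y)$, and let $G_n$ be the optimal number of guesses for $X^n$ given $Y^n$. If $\rho>0$ and $V>0$, then as $n\to\infty$
\begin{align}
\E[G_n^\rho]=\bigl(1+o(1)\bigr)\,\frac{\kappa_\rho(\delta)}{\sqrt{1+\rho}}\;\frac{\exp\bigl(n\rho H_{\frac1{1+\rho}}(X|Y)\bigr)}{(2\pi nV)^{\rho/2}} .
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:asym}.
\end{IEEEproof}

The condition $V>0$ only excludes the case where every $P_{X|Y}(\cdot|y)$ is equiprobable on its support. In the next result, as in \cite{SV}, the formula $H_\beta(P)=\frac1{1-\beta}\log\sum_xP^\beta(x)$ is also used for $\beta<0$.

\begin{proposition}\label{prop:loss}
Let $\rho>0$, and let $P\ne\mathsf u_M$ be a positive distribution on $M$ letters. For all large $n$ there is a distribution $Q_n$ on $M^n$ points such that
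\begin{enumerate}[a)]
\item $H_\beta(Q_n)\ge nH_\beta(P)$ for all $\beta\in(0,\infty]$, and $H_\beta(Q_n)\le nH_\beta(P)$ for all $\beta<0$;
\item the guessing moment of $Q_n$ is $O\bigl(n^{-\rho}\exp(n\rho H_{1/(1+\rho)}(P))\bigr)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:loss}.
\end{IEEEproof}

\begin{remark}\label{rem:loss}
The lower bounds in \cite{Arikan}, \cite{Rioul}, \cite{BR} and \cite[Theorem 2]{SV} depend only on the alphabet size and on R\'enyi entropies. They are non-decreasing in the entropies of positive order and non-increasing in those of negative order. The value of any such bound at $P^n$ is at most its value at $Q_n$, and hence at most the guessing moment of $Q_n$. By Theorem~\ref{th:asym}, it falls short of $\E[G_n^\rho]$ by a factor of order at least $n^{\rho/2}$, however the R\'enyi order is chosen. In contrast, \eqref{lower} is within a constant factor of $\E[G_n^\rho]$.
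\end{remark}

\begin{example}
Take $P=(\frac47,\frac27,\frac17)$ as in \cite[Example 7]{SV}, with $n=100$ and $\rho=1$. The tilted varentropy of the string is $7.547$, and $\delta=\frac12\log2$. For the ratio $\E[G_n]/e^{nH_{1/2}(P)}$, Arikan's lower bound is $0.009$ and Theorem~\ref{th:lower} gives $0.092$. The asymptotic expression in Theorem~\ref{th:asym} equals $0.104$.
\end{example}

\subsection{Upper bounds with side information}\label{sec:upper}

\begin{theorem}\label{th:upper}
Let $\rho>0$ and $\alpha\in(0,\infty)$, with $s$ and $\varphi=\varphi_\alpha$ as in \eqref{phi}. Then
\begin{align}\label{upper}
\E[G^\rho]\le F\Bigl(\varphi\bigl(e^{H_\alpha(X|Y)}\bigr)\Bigr),
\end{align}
where $F$ is the piecewise linear interpolation of the points $(\varphi(k),a_k)$, $k\in\mathcal V$, and $\mathcal V$ is as follows.
\begin{enumerate}[a)]
\item If $\alpha\ge\frac12$, then $\mathcal V=\{1\}\cup\{k^*,\dots,M\}$, where $k^*$ is the largest maximizer of $(a_k-1)/\varphi(k)$ over $2\le k\le M$.
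\item If $\alpha<\frac12$, then $\mathcal V=\{1,\dots,k_*\}\cup\{M\}$, where $k_*$ is the smallest minimizer of $(a_M-a_k)/(\varphi(M)-\varphi(k))$ over $1\le k<M$.
\item In particular, one may take $\mathcal V=\{1,M\}$ if $s\le\min\{\rho,1\}$ or $s\le\rho-1$, and $\mathcal V=\{1,\dots,M\}$ if $s\ge\max\{\rho,1\}$.
\end{enumerate}
Equality in \eqref{upper} is attained for every value of $H_\alpha(X|Y)$ in $[0,\log M]$.
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:upper} shows that $F$ is concave and that $F(\varphi(k))\ge a_k$ for all $k\le M$. Clearly, $F$ is increasing. By Theorem~\ref{th:mix},
\[
\E[G^\rho]=\E[a_L]\le F\bigl(\E[\varphi(L)]\bigr)\le F\bigl(\varphi(e^{H_\alpha(X|Y)})\bigr).
\]
Equality holds if $Y$ is supported on two consecutive elements of $\mathcal V$ and $X\sim\mathsf u_Y$ given $Y$. Such pairs realize every entropy value.
\end{IEEEproof}

\begin{remark}\label{rem:locus}
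By \cite[Theorems 2 and 3]{BR}, the minimum of $\E[G^\rho]$ for given $H_\alpha(X|Y)$ is attained without side information, by a non-increasing distribution proportional to $((A+Bi^\rho)^+)^{1/(\alpha-1)}$, or to $e^{-Bi^\rho}$ if $\alpha=1$. Choosing between a minimizer and a maximizer by a biased coin that is revealed to the observer preserves the entropy and interpolates the moment. The locus of $(H_\alpha(X|Y),\E[G^\rho])$ is therefore the whole region between that curve and \eqref{upper}.
\end{remark}

\begin{remark}
At $\alpha=\frac1{1+\rho}$ the answer changes form at $\rho=1$. For $\rho\ge1$, the best bound interpolates the points $(k^\rho,a_k)$ linearly in $K_\rho$. For $\rho\le1$, it is
\[
\E[G^\rho]\le1+\frac{a_M-1}{M^\rho-1}\,(K_\rho-1).
\]
The slope increases to $\frac1{1+\rho}$ as $M\to\infty$, and the limit is the bound of \cite[Theorem 4]{SV}. For $\rho=\frac12$ and $M=4$, the slope is $0.537$ rather than $0.667$. At $\alpha=1$, item c) gives $\E[G^\rho]\le1+(a_M-1)H(X|Y)/\log M$, which extends \cite{MY} to all moments.
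\end{remark}

The bounds in \cite[Theorems 5 and 6]{SV} combine several orders. Theorem~\ref{th:mix} gives the best bound of that kind as a linear program, and it has the following closed-form consequence.

\begin{corollary}
For $\rho\in[1,2]$,
\begin{align}\label{two}
\E[G^\rho]\le\frac{K_\rho}{1+\rho}+\frac{K_{\rho-1}}2+\frac{\rho-1}{2(1+\rho)}.
\end{align}
For $\rho\ge2$,
\begin{align}\label{three}
\E[G^\rho]\le\frac{K_\rho}{1+\rho}+\frac{K_{\rho-1}}2+\frac{\rho K_{\rho-2}}{12}+e_\rho,
\end{align}
where $e_\rho=0$ for $\rho\in(3,4)$, and $e_\rho=-\frac{(\rho-2)(\rho-3)}{12(1+\rho)}$ otherwise.
\end{corollary}
\begin{IEEEproof}
Let $\tau(i)=i^\rho-\frac1{1+\rho}\nabla i^{1+\rho}-\frac12\nabla i^\rho$, the error of the trapezoidal rule for $t^\rho$ on $[i-1,i]$. Integration by parts gives, for $\rho\ge1$ and $\rho\ge2$ respectively,
\begin{align*}
\tau(i)&=\tfrac{\rho(\rho-1)}2\int_0^1u(1-u)(i-1+u)^{\rho-2}\dd u,\\
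\tau(i)-\tfrac\rho{12}\nabla i^{\rho-1}&=-\tfrac{\rho(\rho-1)(\rho-2)(\rho-3)}{24}\int_0^1u^2(1-u)^2(i-1+u)^{\rho-4}\dd u .
\end{align*}
The first expression is largest at $i=1$ if $\rho\in[1,2]$. The second is largest at $i=1$ if $\rho\in[2,3]\cup[4,\infty)$, and it is negative if $\rho\in(3,4)$. Averaging over $i\le k$ gives \eqref{two} and \eqref{three} with $a_k$ on the left side and $k^t$ in place of $K_t$. Now set $k=L$ and use $\E[L^t]\le K_t$ from \eqref{mix}.
\end{IEEEproof}

In \cite{SV}, the second coefficient for $\rho\in[1,2]$ is $1/\rho$. For $\rho\ge2$, the bound there involves $\lfloor\rho\rfloor+1$ entropies, and its third coefficient is at least $\rho/4$. The coefficients of the growing terms in \eqref{two} and \eqref{three} are those of the Euler-Maclaurin expansion of $a_k$, so none can be reduced while the preceding ones are kept.

\begin{remark}
The extension of the locus to negative orders was proposed in \cite{BR}. Let $\alpha<0$, and let $K=\E[\|P_{X|Y}(\cdot|Y)\|_\alpha]\in[0,M^s]$, where $\|p\|_\alpha=0$ if some mass vanishes. For all $\lambda>-1$,
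\[
K\,\bigl\|(i^\rho+\lambda)_{i\le M}\bigr\|_{\frac\alpha{\alpha-1}}-\lambda\le\E[G^\rho]\le a_{M-1}+(a_M-a_{M-1})KM^{-s}.
\]
The left inequality is the reverse H\"older inequality, as in \cite[Theorem 1]{SV}. It is an equality for $P_X(i)\propto(i^\rho+\lambda)^{1/(\alpha-1)}$, and these distributions realize every $K\in(0,M^s)$. The right inequality holds because $K\ge M^s\,\Prob[L=M]$ by concavity of $\|\cdot\|_\alpha$. It is an equality if $Y\in\{M-1,M\}$ and $X\sim\mathsf u_Y$ given $Y$.
\end{remark}

\subsection{Upper bounds without side information}\label{sec:noSI}

The extremal pairs in Theorem~\ref{th:upper} use side information. Without it, the best bound is most easily stated as the least entropy compatible with a given moment.

\begin{theorem}\label{th:noSI}
Let $\rho>0$, $\alpha\in(0,\infty)$, and $a_k\le\theta<a_{k+1}$ with $1\le k<M$. For $1\le j\le k<m\le M$, let
\begin{align}
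h_{j,m}=\log m-d_\alpha\Bigl(\frac jm+v_{j,m}\Bigm\|\frac jm\Bigr),\qquad v_{j,m}=\frac{m-j}m\cdot\frac{a_m-\theta}{a_m-a_j}.
\end{align}
\begin{enumerate}[a)]
\item The minimum of $H_\alpha(X)$ subject to $\E[G^\rho]=\theta$ is $\min_{j,m}h_{j,m}$.
\item If $\rho\ge1$, this minimum equals $\min\{h_{1,k+1},\,h_{k,k+1},\,h_{1,M},\,h_{k,M}\}$.
\item If $\rho\ge1$ and $\alpha\le\frac1{1+\rho}$, it equals $\min\{h_{1,k+1},\,h_{k,k+1}\}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Write the ordered distribution as $\sum_iw_i\mathsf u_i$. The probability vectors $w$ with $\sum_iw_ia_i=\theta$ form a polytope whose vertices have at most two non-zero entries. Since $H_\alpha$ is quasi-concave, its minimum is attained at a vertex, that is, at one of the distributions
\[
P_{j,m}=\frac{a_m-\theta}{a_m-a_j}\,\mathsf u_j+\frac{\theta-a_j}{a_m-a_j}\,\mathsf u_m,\qquad j\le k<m.
\]
This distribution is constant on $\{1,\dots,j\}$ and on $\{j+1,\dots,m\}$, and the first block has mass $j/m+v_{j,m}$. Its entropy is therefore $h_{j,m}$, which proves a). Items b) and c) are proved in Appendix~\ref{app:corner}.
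\end{IEEEproof}

The polytope is connected, so the attainable entropies for given $\theta$ form an interval. Its upper end lies on the curve of \cite{BR} recalled in Remark~\ref{rem:locus}. This determines the locus without side information.

\begin{remark}
Item b) does not extend to all $\rho<1$. Let $\rho=\frac12$ and $\alpha<1$, and put $\Delta_l=\frac1l\sum_{i=1}^l(\sqrt{1+i}-1)$. As $\theta\downarrow1$, we have $h_{1,1+l}\sim\frac1{1-\alpha}\bigl((\theta-1)l^s/\Delta_l\bigr)^\alpha$, so the best $l$ maximizes $\Delta_l/l^s$. Now $\Delta_l/\sqrt l\to\frac23>\Delta_1$. Hence, if $s$ is slightly above $\frac12$ and $M$ is large, the best $l$ is neither $1$ nor $M-1$. We do not know whether the reduction to $j\in\{1,k\}$ remains valid for $\rho<1$.
\end{remark}

\section{Bounds for Optimal Fixed-to-Variable Lossless Compression}\label{sec:coding}

An optimal binary code without prefix constraints gives the $i$-th most likely outcome a codeword of length $\lfloor\log_2i\rfloor$ \cite{KV}. Its length is therefore $\ell^*=\lfloor\log_2G\rfloor$. Any side information is known to both encoder and decoder.

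\begin{theorem}\label{th:coding}
Let $\rho>0$, and let $\hat F$ be the least concave majorant of the points $\bigl(k^\rho,\frac1k\sum_{i\le k}2^{\rho\lfloor\log_2i\rfloor}\bigr)$, $1\le k\le M$. Then
\begin{align}\label{code}
2^{-\rho}\,\Psi_\rho(V)\,K_\rho\le\E[2^{\rho\ell^*}]\le\hat F(K_\rho).
\end{align}
With side information, the upper bound is attained for every value of $K_\rho$. For $n$ i.i.d.\ pairs with $V>0$, the optimal length $\ell_n^*$ satisfies
\begin{align}\label{cumulant}
\log\E[2^{\rho\ell_n^*}]=n\rho H_{\frac1{1+\rho}}(X|Y)-\frac\rho2\log n+O(1).
\end{align}
\end{theorem}
\begin{IEEEproof}
As in \cite[Lemma 7]{SV}, $2^{-\rho}G^\rho<2^{\rho\ell^*}\le G^\rho$. The lower bound in \eqref{code} and the expansion \eqref{cumulant} now follow from Theorems~\ref{th:lower} and~\ref{th:asym}. The upper bound and its tightness follow from Theorem~\ref{th:mix} with $c(i)=2^{\rho\lfloor\log_2i\rfloor}$, as in the proof of Theorem~\ref{th:upper}.
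\end{IEEEproof}

The bounds in \cite{CV} and \cite[Theorem 16]{SV} place the coefficient of $\log n$ in \eqref{cumulant} between $-\rho$ and $0$.

\appendices

\section{Completion of the Proof of Theorem~\ref{th:lower}}\label{app:sharp}

\emph{Equality in \eqref{holder}.} Let $\bar\xi_b=\xi_b/\int\xi_b$, which is absolutely continuous, and let $\nu_b=\bar\xi_b+\bar\xi_b'$. The function $\nu_b$ vanishes outside $[-R_b,b]$. Inside this interval,
\[
\nu_b(w)=\bar\xi_b(w)\Bigl(1-\frac{2w}{\rho(R_b^2-w^2)}\Bigr)\ge0,
\]
because $\rho(R_b^2-b^2)>2b$. Thus $\nu_b$ is a probability density. Since $(e^w\bar\xi_b)'=e^w\nu_b$, the density of $S+T$ for $S\sim\nu_b$ is $\bar\xi_b$. Its mean is zero, as
\[
\int w\,\xi_b(w)\dd w=(R_b^2-b^2)^{1/\rho}\Bigl(1+b-\frac{\rho(R_b^2-b^2)}{2(1+\rho)}\Bigr)=0 .
\]
For this $S$, both inequalities in \eqref{holder} are equalities. With $v_b=\operatorname{Var}(S)$, we obtain
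\begin{align}\label{param}
\Psi_\rho(v_b)=\int\bar\xi_b^{1+\rho},\qquad 1+v_b=R_b^2-\frac{\int\xi_b^{1+\rho}}{\int\xi_b}.
\end{align}
The variance $v_b$ is continuous in $b$. As $b\downarrow-1$, we have $v_b<R_b^2-1\to0$. As $b\to\infty$, we have $\sup\bar\xi_b\to0$, so $v_b\to\infty$. Hence $v_b$ takes every positive value.

\emph{Item b).} Choose $b$ with $v_b<v$. Round $S\sim\nu_b$ to a fine grid, obtaining values $t_i$ with probabilities $\pi_i>0$. Let $\tilde P$ have $\lfloor N\pi_ie^{t_i}\rfloor$ atoms of mass proportional to $e^{-t_i}$ for each $i$, and let $P_X\propto\tilde P^{1+\rho}$.

Let $N\to\infty$ and then refine the grid. We have $V\to v_b$. Up to a translation, the density $f$ in Theorem~\ref{th:id} tends to $\bar\xi_b$ in $L^1$, and both densities are bounded by $1$. Thus $\int f^{1+\rho}\to\Psi_\rho(v_b)$. Also, $K_\rho\ge(\max\tilde P)^{-\rho}\to\infty$. By \eqref{dither} and \eqref{identity}, $\E[G^\rho]/K_\rho\to\Psi_\rho(v_b)$. Finally, let $v_b\uparrow v$ and use the continuity of the convex function $\Psi_\rho$ on $(0,\infty)$. The reverse inequality follows from a).

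\emph{Item c).} Let $f$ be any density with mean $0$ and variance $1+v$. Let $\xi(w)=((R^2-w^2)^+)^{1/\rho}$ with $R^2=(3+2/\rho)(1+v)$. Then
\[
\int f\xi^\rho\ge R^2-1-v,\qquad\int\xi^{1+\rho}=R^{3+2/\rho}\,\mathrm B\bigl(\tfrac12,2+\tfrac1\rho\bigr).
\]
H\"older's inequality gives $\int f^{1+\rho}\ge c_\rho(1+v)^{-\rho/2}$, with equality for $f\propto\xi$. Taking $f=\bar\xi_b$ in \eqref{param} proves the bound for $v>0$, and monotonicity extends it to $v=0$.

As $b\to\infty$, the function $R_b^{-2/\rho}\xi_b(R_bw)$ tends to $((1-w^2)^+)^{1/\rho}$. It vanishes for $w<-1$ and is at most $\min\{1,e^{1-w}\}$. Dominated convergence gives $(1+v_b)^{\rho/2}\Psi_\rho(v_b)\to c_\rho$.

\section{Proof of Theorem~\ref{th:asym}}\label{app:asym}

The argument combines Theorem~\ref{th:id} with a local limit theorem, in the manner of Bahadur and Rao \cite{BahadurRao}.

Apply \eqref{identity} to $(X^n,Y^n)$. Under $\tilde P_Y^n$, Hoeffding's inequality shows that the type of $y^n$ is within $n^{-1/3}$ of $\tilde P_Y$, except with probability $O(\exp(-2n^{1/3}))$. The integrals in \eqref{identity} are at most $1$, and $K_\rho>1$. In view of \eqref{dither}, it suffices to prove that
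\begin{align}\label{goal}
n^{\rho/2}\int f_n^{1+\rho}\to\kappa_\rho(\delta)\int\gamma^{1+\rho}=\frac{\kappa_\rho(\delta)}{\sqrt{1+\rho}}\,(2\pi V)^{-\rho/2}
\end{align}
along every sequence of strings $y^n$ whose types tend to $\tilde P_Y$. Here $\gamma$ is the $\mathcal N(0,V)$ density, $f_n$ is the density of $\Sigma_n+T$, and $\Sigma_n$ is a sum of independent copies of $S_{y_1},\dots,S_{y_n}$. Translate each $S_y$ so that one of its values is $0$, and let $m_n=\E[\Sigma_n]$.

\emph{Smoothing.} The summands are uniformly bounded, and $\operatorname{Var}(\Sigma_n)/n\to V$. By the Berry-Esseen theorem \cite[Chapter XVI]{Feller}, $\Sigma_n$ falls in any unit interval with probability $O(n^{-1/2})$, uniformly in the interval. Hence $f_n\le Cn^{-1/2}$ for some constant $C$.

Let $\Phi_\Omega$ be the Fej\'er density, whose characteristic function is $(1-|t|/\Omega)^+$, and let $g_n=f_n*\Phi_\Omega$. Then $g_n\le Cn^{-1/2}$ and $\|f_n-g_n\|_1\le\|f_T-f_T*\Phi_\Omega\|_1$, where $f_T$ is the density of $T$. Therefore
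\begin{align}\label{smooth}
n^{\rho/2}\Bigl|\int f_n^{1+\rho}-\int g_n^{1+\rho}\Bigr|\le(1+\rho)C^\rho\|f_T-f_T*\Phi_\Omega\|_1 .
\end{align}
The right side does not depend on $n$, and it tends to $0$ as $\Omega\to\infty$.

\emph{Local limit.} By Fourier inversion,
\[
g_n(w)=\frac1{2\pi}\int\frac{(1-|t|/\Omega)^+}{1-it}\,\E[e^{it\Sigma_n}]\,e^{-itw}\dd t .
\]
Let $\Lambda=\frac{2\pi}\delta\mathbb Z$ if $\delta>0$, and $\Lambda=\{0\}$ otherwise. For $t\notin\Lambda$, some $y$ has $|\E[e^{itS_y}]|<1$, and each $y$ fills a positive fraction of the string. Thus $\E[e^{it\Sigma_n}]$ is exponentially small on compact sets disjoint from $\Lambda$.

Near $\tau\in\Lambda$, put $t=\tau+u/\sqrt n$. By periodicity and the central limit theorem, $e^{-ium_n/\sqrt n}\,\E[e^{it\Sigma_n}]\to e^{-Vu^2/2}$. In a fixed small neighborhood of $\tau$, the modulus is at most $e^{-cu^2}$ for some $c>0$. Dominated convergence gives, uniformly in $w$,
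\[
\sqrt n\,g_n(w)=\gamma\Bigl(\frac{w-m_n}{\sqrt n}\Bigr)\omega_\Omega(w)+o(1),\qquad\omega_\Omega(w)=\sum_{\tau\in\Lambda}\frac{(1-|\tau|/\Omega)^+}{1-i\tau}\,e^{-i\tau w}.
\]
If $\delta=0$, then $\omega_\Omega=1$. If $\delta>0$, comparing Fourier coefficients shows that $\omega_\Omega=\omega*\Phi_\Omega$, where $\omega$ is $\delta$-periodic and equals $\delta e^{-w}/(1-e^{-\delta})$ on $[0,\delta)$.

\emph{Integration.} Write $\langle\cdot\rangle$ for the mean over a period. The range $|w-m_n|\le A\sqrt n$ contributes
\[
\langle\omega_\Omega^{1+\rho}\rangle\int_{-A}^A\gamma^{1+\rho}+o(1)
\]
to $n^{\rho/2}\int g_n^{1+\rho}$. The remaining range contributes at most $C^\rho$ times its probability under $g_n$, and this probability tends to $\int_{|z|>A}\gamma$. Let $n\to\infty$, then $A\to\infty$, and then $\Omega\to\infty$. By bounded convergence, $\langle\omega_\Omega^{1+\rho}\rangle\to\kappa_\rho(\delta)$. Together with \eqref{smooth}, this proves \eqref{goal}.

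\section{Proof of Proposition~\ref{prop:loss}}\label{app:loss}

Let $\alpha=\frac1{1+\rho}$ and $N=M^n$. The function $\psi(\beta)=\log\sum_xP^\beta(x)$ is strictly convex, and $\rho H_\alpha(P)=\psi(\alpha)/\alpha$. For a constant $A$ to be chosen, let
\[
N_0=\bigl\lceil An^{-1/(1-\alpha)}e^{nH_\alpha(P)}\bigr\rceil,\qquad Q_n(i)=c\,N_0^\rho\max\{i,N_0\}^{-1/\alpha},\quad 1\le i\le N .
\]
For large $n$ we have $N_0<N$, and the normalizing constant $c$ lies in $[\frac\rho{1+\rho},1]$. The guessing moment of $Q_n$ is at most $N_0^\rho(1+\log N)$, which proves b). We prove a) in three ranges. In each, the required size of $n$ does not depend on $\beta$.

\emph{Range $\beta\ge\beta_1=\frac{1+\alpha}2$.} Since $H_{\beta_1}(P)<H_\alpha(P)$,
\[
H_\beta(Q_n)\ge H_\infty(Q_n)\ge\log N_0\ge nH_{\beta_1}(P)\ge nH_\beta(P).
\]

\emph{Range $\beta\le\frac\alpha2$, $\beta\ne0$.} A power mean is at least the minimum. By strict convexity of $\psi$,
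\[
\frac1\beta\log\frac{\sum_iQ_n^\beta(i)}N\ge\log Q_n(N)=n\,\frac{\psi(\alpha)-\psi(0)}\alpha-O(\log n)\ge n\,\frac{\psi(\beta)-\psi(0)}\beta .
\]
This gives the claim for both signs of $\beta$.

\emph{Range $\frac\alpha2\le\beta\le\beta_1$.} Let $I(\beta)$ be the value at $0$ of the secant of $\psi$ through $\alpha$ and $\beta$, or of the tangent if $\beta=\alpha$. Then
\[
\psi(\beta)=\tfrac\beta\alpha\,\psi(\alpha)+\bigl(1-\tfrac\beta\alpha\bigr)I(\beta).
\]
The function $I$ decreases strictly from $I(0)=\log M$ to $I(1)=H_\alpha(P)$. Hence there is $\epsilon>0$, independent of $A$ and $\beta$, such that for large $n$ the interval $\mathcal I$ of length $\epsilon n$ centered at $nI(\beta)-\log n$ lies in $[\log N_0,\log N]$. Comparison with an integral and Jensen's inequality give
\[
\sum_iQ_n^\beta(i)\ge c^\beta N_0^{\rho\beta}\int_{\mathcal I}e^{u(1-\beta/\alpha)}\dd u\ge c^\beta N_0^{\rho\beta}\,\epsilon n\,e^{(nI(\beta)-\log n)(1-\beta/\alpha)}\ge\epsilon\,(cA^\rho)^\beta e^{n\psi(\beta)}.
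\]
For large $A$, the right side is at least $e^{n\psi(\beta)}$ throughout the range.

\section{Completion of the Proof of Theorem~\ref{th:upper}}\label{app:upper}

Consider the slopes
\[
\sigma_k=\frac{a_{k+1}-a_k}{\varphi(k+1)-\varphi(k)} .
\]
If $\bar c_k=\frac1k\sum_{i\le k}c(i)$ for an absolutely continuous function $c$, then
\[
k(k+1)(\bar c_{k+1}-\bar c_k)=\int_1^{k+1}\lfloor x\rfloor\,c'(x)\dd x .
\]
Apply this to $c(x)=x^\rho$, and to $c(x)=x\varphi(x)-(x-1)\varphi(x-1)$ with $c(1)=0$. For the latter, $\bar c_k=\varphi(k)$ and $c'=(1+s)J_s$. It follows that
\[
\sigma_k=\frac{\int_1^{k+1}r(x)w(x)\dd x}{\int_1^{k+1}w(x)\dd x},\qquad r(x)=\frac{\rho x^{\rho-1}}{(1+s)J_s(x)},\quad w(x)=\lfloor x\rfloor J_s(x)>0 .
\]
Lemma~\ref{lem:J} gives $xr'(x)/r(x)=\rho-1-(s-1)\mu_s(1-1/x)$. There are two cases.
\begin{itemize}
\item If $s\le1$, this expression is non-increasing in $x$ and is at least $\rho-s$. So $r$ first rises and then falls. It only rises if $s\le\rho$, and it only falls if $s=1\ge\rho$.
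\item If $s>1$, the expression is increasing in $x$ and lies between $\rho-1-s$ and $\rho-s$. So $r$ first falls and then rises. It only rises if $s\le\rho-1$, and it only falls if $s\ge\rho$.
\end{itemize}
Here rising and falling are meant in the weak sense, and either phase may be empty.

Running averages inherit these shapes. Indeed, the derivative of the average over $[1,x]$ has the sign of $\int_1^x(r(x)-r(t))w(t)\dd t$. If $r$ rises and then falls, this integral is non-negative in the first phase and non-increasing in the second. The other shape is symmetric. Thus $(\sigma_k)$ has the shape listed for $r$, which gives c).

In case a), the line through the points with indices $1$ and $k^*$ lies on or above all the points. Call its slope $\sigma$. If $k^*<M$, the choice of $k^*$ gives $\sigma_{k^*}<\sigma\le\max_{i<k^*}\sigma_i$. So $k^*$ belongs to the falling phase, and $\sigma>\sigma_{k^*}\ge\dots\ge\sigma_{M-1}$.

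In case b), the line through the points with indices $k_*$ and $M$ lies on or above all the points. Call its slope $\sigma$. If $k_*>1$, then $\sigma_{k_*-1}>\sigma\ge\min_{i\ge k_*}\sigma_i$, and so $\sigma_1\ge\dots\ge\sigma_{k_*-1}>\sigma$.

In both cases, $F$ is concave and majorizes all the points.

\section{Completion of the Proof of Theorem~\ref{th:noSI}}\label{app:corner}

Throughout this appendix, $\rho\ge1$. The two lemmas are proved by counting sign changes, a standard method in total positivity \cite{Karlin}. A sequence \emph{shows} a pattern of signs if it takes values with these strict signs at increasing indices. If a sequence is larger at a later index than at an earlier one, it has a positive increment between them, and symmetrically if it is smaller.

\begin{lemma}\label{lem:j}
For fixed $m$, the sequence $u_j=(m-j)/(a_m-a_j)$ is convex on $\{1,\dots,m-1\}$.
\end{lemma}
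\begin{IEEEproof}
For $\rho=1$ the sequence is constant, so let $\rho>1$. Appendix~\ref{app:upper} with $s=1$ shows that $(a_k)$ is convex. Hence $(u_j)$ is non-increasing.

Suppose that $(u_j)$ is not convex. Then, for some affine $\ell(x)=A+Bx$, the sequence $u_j-\ell(j)$ shows $(-,+,-)$. The first two signs and the monotonicity of $(u_j)$ imply $B<0$. For integers $0\le x\le m$, let
\[
D(x)=x(m-x)-\ell(x)\Bigl(xa_m-\sum_{i=1}^xi^\rho\Bigr).
\]
For $0<x<m$, this equals $x(a_m-a_x)(u_x-\ell(x))$, and $D(0)=D(m)=0$. So $\nabla D$ shows $(-,+,-,+)$, and $\nabla^2D$ shows $(+,-,+)$ on $\{2,\dots,m\}$. Up to an additive constant, $\nabla^2D(x)$ equals
\[
\Theta(x)=\ell(x)x^\rho-\ell(x-2)(x-1)^\rho .
\]
By the mean value theorem, $\Theta'$ is negative at some $x>2$ and positive at a later point. With $z=1-1/x$, Lemma~\ref{lem:J} gives
\begin{align*}
\Theta'(x)&=\rho\bigl(x^{\rho-1}-(x-1)^{\rho-1}\bigr)\bigl(A+B\chi(x)\bigr),\\
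\chi(x)&=x+\frac x{(\rho-1)\mu_\rho(z)}+\frac{2z^{\rho-1}}{1-z^{\rho-1}} .
\end{align*}
Each term of $\chi$ is increasing in $x$. This forces $B>0$, a contradiction.
\end{IEEEproof}

\begin{lemma}\label{lem:m}
For fixed $j$, let $\Delta_l=\frac1l\sum_{i=1}^lg(i)$, where $g(x)=(j+x)^\rho-a_j$. Given integers $1\le l_1<l_2$, let $Cl^q$ be the power function that equals $\Delta_l$ at $l_1$ and $l_2$. Then $0<q\le\rho$, and $\Delta_l\le Cl^q$ for $l_1\le l\le l_2$.
\end{lemma}
\begin{IEEEproof}
Since $\Delta_l$ increases, $q>0$. The derivative of $\log((j+x)^\rho-j^\rho)$ with respect to $\log x$ is the reciprocal of the mean of $u^{\rho-1}$ over $[j/(j+x),1]$, so it is non-decreasing in $x$. Adding the constant $j^\rho-a_j\ge0$ preserves log-convexity. Hence $\log g$ is convex in $\log x$. By Lemma~\ref{lem:J}, $\log J_{1+q}$ is concave in $\log x$. Therefore $g/J_{1+q}$ is quasi-convex on $[1,\infty)$.

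Suppose that $\Delta_l>Cl^q$ at some intermediate $l$. For $C'$ slightly above $C$, the sequence $D(l)=l\Delta_l-C'l^{1+q}$ shows $(-,+,-)$, and $D(0)=0$. Then $\nabla D=g-C'(1+q)J_{1+q}$ also shows $(-,+,-)$, which contradicts quasi-convexity.

Thus $\log\Delta_l$ is convex in $\log l$. Since $\log\Delta_l/\log l\to\rho$, all its chords have slope at most $\rho$.
\end{IEEEproof}

\emph{Reduction in $j$.} Fix $m$, and write $j=\lambda+(1-\lambda)k$ with $\lambda\in[0,1]$. By Lemma~\ref{lem:j},
\[
v_{j,m}\le\lambda v_{1,m}+(1-\lambda)v_{k,m}.
\]
The monotonicity and joint quasi-convexity of $d_\alpha$ give $h_{j,m}\ge\min\{h_{1,m},h_{k,m}\}$.

\emph{Reduction in $m$.} Fix $j\le k$. If $\theta=a_j$, then $h_{j,m}$ does not depend on $m$, and if $k+1=M$ there is nothing to prove. Otherwise, let $l=m-j$, $l_1=k+1-j$ and $l_2=M-j$. The last $l$ atoms of $P_{j,m}$ have total mass
\[
\pi_l=\frac{\theta-a_j}{\Delta_l}\le\frac l{l+j}.
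\]
Thus $h_{j,m}=h(l,\pi_l)$, where
\[
h(l,\pi)=\frac1{1-\alpha}\log\bigl(j^{1-\alpha}(1-\pi)^\alpha+l^{1-\alpha}\pi^\alpha\bigr),
\]
extended by continuity to $\alpha=1$. This function is non-decreasing in $\pi\in[0,\frac l{l+j}]$.

Let $\hat\pi(l)=(\theta-a_j)/(Cl^q)$, with $C$ and $q$ from Lemma~\ref{lem:m}. Then $h(l,\pi_l)\ge h(l,\hat\pi(l))$, with equality at $l_1$ and $l_2$. For real $l\in[l_1,l_2]$, differentiation shows that $\frac{\mathrm d}{\mathrm dl}h(l,\hat\pi(l))$ has the sign of
\begin{align}\label{sign}
1-q\alpha\int_{z(l)}^1u^{-\alpha}\dd u,\qquad z(l)=\frac{j\,\hat\pi(l)}{l\,(1-\hat\pi(l))}.
\end{align}
Since $z(l)$ decreases in $l$, so does \eqref{sign}. Hence $h(l,\hat\pi(l))$ is smallest at an endpoint, and
\[
h_{j,m}\ge\min\{h_{j,k+1},h_{j,M}\}.
\]
The two reductions prove b). If $\alpha\le\frac1{1+\rho}$, then \eqref{sign} is at least $1-\frac{\rho\alpha}{1-\alpha}\ge0$. The minimum is then at $m=k+1$, which proves c).

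\end{document}
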